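\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cyc}{Cyc}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\SL}{SL}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\ov}[1]{\overline{#1}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\def\tm#1{\item[{\rm (#1)}]}

\title{On schurity of dihedral groups of twice odd prime power order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite group is a \emph{Schur} group if all $S$-rings over it come from permutation groups. For every odd prime $p$ and every $k\geq 1$, we give a necessary and sufficient condition, in terms of cyclic difference sets, for the dihedral group of order $2p^k$ to be Schur. We show that it holds for all $k$ if $p$ is a Fermat prime, and for $k=1$ and almost all primes $p\equiv 1\bmod 4$. Thus there are infinitely many nonabelian Schur groups, which answers a question of Olshansky. On the way, we classify the $S$-rings over the dihedral group of order $2p$ for every odd prime~$p$.
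\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group with identity $e$. An \emph{$S$-ring} over $G$ is a subring of $\Z G$ spanned by the class sums of a partition of $G$ which has $\{e\}$ as a class and is preserved by inversion. Schur~\cite{Schur} showed that if a permutation group on $G$ contains the right translations, then the orbits of the stabilizer of $e$ form such a partition. The $S$-rings obtained in this way are \emph{schurian}, and $G$ is a \emph{Schur} group if it has no others. P\"oschel~\cite{Po} asked for a list of all Schur groups.

The abelian Schur groups are now known (see~\cite{EKP,Ry2} and the references there). In the nonabelian case, most results give restrictions~\cite{MP,PV,Ry}, and small examples have been found by computer~\cite{Ziv}. In 2013, Olshansky asked whether there are infinitely many nonabelian Schur groups (see~\cite{Ry}).

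The natural candidates are the dihedral groups $D_{2p}$ of order $2p$ with $p$ prime. Ponomarenko and Vasil'ev~\cite{PV} connected their schurity with difference sets in the cyclic group $C_p$, and proved that $D_{2p}$ is not Schur if $p\equiv 3\bmod 4$ and $p>11$. The strongest positive result that we know is due to Ryabov~\cite[Theorem~1.3]{Ry}: the group $D_{2p}$ is Schur if $p$ is a Fermat prime or $p=4q+1$ with $q$ prime. Neither set of primes is known to be infinite.

Our first theorem covers all odd primes and all their powers, and shows that difference sets are the only obstacle. Call a difference set \emph{classical} if its design, or the complementary one, is the point-hyperplane design of a projective space $\mathrm{PG}(d,q)$, $d\geq 2$, or the Paley design with parameters $(11,5,2)$.

\begin{theo}\label{main1}
Let $p$ be an odd prime and $k\geq 1$. The group $D_{2p^k}$ is Schur if and only if both of the following conditions hold:
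\begin{enumerate}
\tm{1} every nontrivial difference set in $C_{p^i}$, $1\leq i\leq k$, is classical;
\tm{2} $k=1$ or $C_p$ has no nontrivial difference set.
\end{enumerate}
\end{theo}

Each of the next two theorems answers Olshansky's question unconditionally.

\begin{theo}\label{main2}
If $p$ is a Fermat prime, then $D_{2p^k}$ is Schur for every $k\geq 1$. In particular, all dihedral groups of order $2\cdot 3^k$ are Schur.
\end{theo}

Put $\delta=1-(1+\log\log 2)/\log 2=0.086\ldots$

\begin{theo}\label{main3}
The group $D_{2p}$ is Schur for all but $O(x/(\log x)^{1+\delta})$ primes $p\leq x$ with $p\equiv 1\bmod 4$. The primes $p$ for which $D_{2p}$ is Schur have density exactly $1/2$ among all primes.
\end{theo}

The proof of Theorem~\ref{main1} starts with a classification of the $S$-rings over $D_{2p}$ (Theorem~\ref{class}). In~\cite[Theorem~7.1]{Ry}, this was done for Fermat primes and for primes $2q+1$ and $4q+1$ with $q$ prime. To remove these assumptions, we regard elements of an $S$-ring as polynomial functions over $\F_p$, in the spirit of Wielandt~\cite{Wi2}, and find among them a polynomial with minimal value set. Such polynomials were determined by Carlitz, Lewis, Mills, and Straus~\cite{CLMS}. Higher powers of $p$ are then treated by induction (Theorem~\ref{structure}).

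Theorems~\ref{main2} and~\ref{main3} are deduced from Theorem~\ref{main1} and the following statement.

\begin{theo}\label{main4}
\leavevmode
\begin{enumerate}
\tm{1} If $p$ is a Fermat prime and $k\geq 1$, then $C_{p^k}$ has no nontrivial difference set.
\tm{2} The number of primes $p\leq x$ with $p\equiv 1\bmod 4$ for which $C_p$ has a nontrivial difference set is $O(x/(\log x)^{1+\delta})$.
\end{enumerate}
\end{theo}

Statement~(1) is a short application of the self-conjugacy argument of Turyn~\cite{Tu} and the field descent of Schmidt~\cite{Sch}. For Statement~(2), we encode the parameters of a difference set by a matrix in $\SL_2(\Z)$ and sieve these matrices, using a lattice point count of Nevo and Sarnak~\cite{NS}.

The paper is organized as follows. Sections~2 and~3 deal with $S$-rings and difference sets, respectively; the latter includes the proof of Theorem~\ref{main4}(1). Theorem~\ref{main4}(2) is proved in Section~4. Sections~5 and~6 describe $S$-rings over $D_{2p}$ and $D_{2p^k}$. Theorems~\ref{main1}--\ref{main3} are proved in Section~7, and Section~8 says what remains open. Everywhere below, $p$ is an odd prime.

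\section{$S$-rings}

For $X\subseteq G$, put $\un{X}=\sum_{x\in X}x$ and $X^\#=X\setminus\{e\}$. The set $X$ is \emph{symmetric} if $X=X^{-1}$. The classes of the partition defining an $S$-ring $\cA$ are its \emph{basic sets}, and their number is the \emph{rank} $\rk(\cA)$. An \emph{$\cA$-set} is a union of basic sets, and an \emph{$\cA$-subgroup} is a subgroup which is an $\cA$-set. Minimal $\cA$-subgroups are understood to be nontrivial, and $\cA$ is \emph{primitive} if $G$ is one of them.

If $L\unlhd W$ are $\cA$-subgroups, then the images of the basic sets inside $W$ define an $S$-ring $\cA_{W/L}$. For $K\leq\aut(G)$, the orbits of $K$ define an $S$-ring $\cyc(K,G)$. We use the following standard facts, mostly without reference (see~\cite{CP,MP,Wi}).
\begin{enumerate}
\tm{S1} If $\xi\in\cA$, then the elements whose coefficients in $\xi$ lie in a given set of integers form an $\cA$-set.
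\tm{S2} If $X$ is an $\cA$-set, then $\langle X\rangle$ and $\rad(X)=\{g:gX=Xg=X\}$ are $\cA$-subgroups. If $X$ and $\{s\}$ are basic sets, then so is $Xs$.
\tm{S3} If $X$ is a basic set and $L$ an $\cA$-subgroup, then $|X\cap Lx|$ is the same for all $x\in X$.
\tm{S4} If $X,Y,Z$ are basic sets and $c$ is the coefficient of $\un{Z}$ in $\un{X}\cdot\un{Y}$, then $|X|$ divides $c|Z|$.
\end{enumerate}

The \emph{color} of a pair $(x,y)\in G\times G$ is the basic set containing $yx^{-1}$. The color-preserving permutations of $G$ form the group $\aut(\cA)$, which contains the right translations. The $S$-ring $\cA$ is schurian if and only if the stabilizer $\aut(\cA)_e$ is transitive on each basic set. The coloring is an association scheme, the \emph{Cayley scheme} of $\cA$. Recall that a wreath product of schurian schemes is schurian~\cite{CP}.

Suppose that a group has a unique subgroup $P$ of order $p$. We call a subset \emph{periodic} if it is a union of $P$-cosets. The next lemma is part of the known description of $S$-rings over cyclic $p$-groups~\cite{LM,Po} (see also~\cite[Theorem~6.1, Corollary~6.4]{EP}).

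\begin{lemm}\label{cyclic}
Every $S$-ring $\cB$ over a nontrivial cyclic $p$-group is schurian. There is a nontrivial $\cB$-subgroup $U=U(\cB)$ such that all basic sets outside $U$ are periodic, and either $\rk(\cB_U)=2$ or $\cB_U=\cyc(K,U)$ with $|K|$ dividing $p-1$.
\end{lemm}

In particular, the basic sets inside $U$ have sizes coprime to $p$. Let $L$ be the minimal $\cB$-subgroup. Then $|L|=p$ or $\rk(\cB_L)=2$. If $U\neq L$, then every subgroup of $U$ is a $\cB$-subgroup.

\begin{lemm}\label{nonsym}
Let $\cB$ be an $S$-ring over a cyclic $p$-group $A$, and let $V$ be generated by its nonsymmetric basic sets. Then $V\leq\rad(X)$ for every basic set $X$ outside $V$.
\end{lemm}

\begin{proof}
We use induction on $|A|$ and may assume that $V$ is nontrivial. Let $U$ and $L$ be as above. The basic sets inside $U^\#$ are all symmetric or all nonsymmetric. Since the subgroups of $A$ form a chain, $V\geq U$ in both cases. So the basic sets outside $V$ are periodic, and hence are unions of $L$-cosets. This settles the case $V=L$.

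If $V>L$, then $V$ is generated by one nonsymmetric basic set $Y$ outside $L$. Either $Y$ is a union of $L$-cosets, or $Y\subseteq U$ is an orbit of a group $K$ of odd order. In both cases, the image of $Y$ in $A/L$ is nonsymmetric. So the nonsymmetric basic sets of $\cB_{A/L}$ generate $V/L$, and the induction hypothesis applies.
\end{proof}

\section{Difference sets}

In this section, $A$ is a cyclic group of order $n=p^k$, and $P=\langle g\rangle$ is its subgroup of order~$p$. Let $\chi$ be a faithful character of $A$ and $\zeta$ a primitive $n$th root of unity. The kernel of $\chi:\Z A\to\Z[\zeta]$ consists of the elements whose coefficients are constant on $P$-cosets.

A set $D\subseteq A$ is a \emph{difference set} if
$$\un{D}\cdot\un{D^{-1}}=Ne+\lambda\un{A},\qquad N=|D|-\lambda,$$
for some integer $\lambda$. It is \emph{nontrivial} if $2\leq |D|\leq n-2$. Its translates are the blocks of a symmetric design on $A$ (see~\cite[Chapter~VI]{BJL}). We have $|D|(|D|-1)=\lambda(n-1)$ and
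\begin{equation}\label{order}
N=\frac{|D|(n-|D|)}{n-1}=|D\setminus Dg|.
\end{equation}
So a nontrivial difference set satisfies $2\leq N<n$ and is not periodic.

\begin{lemm}\label{periodic}
A set $Y\subseteq A$ is periodic if $\chi(\un{Y})$ is divisible in $\Z[\zeta]$ by an integer $r>1$, or if $\chi(\un{Y})\ov{\chi(\un{Y})}$ is divisible by $p$.
\end{lemm}

\begin{proof}
In the first case, the indicator of $Y$ is constant modulo $r$ on every $P$-coset. In the second case, the $(1-\zeta)$-adic valuation of $\chi(\un{Y})$ is at least $(p-1)p^{k-1}/2\geq p^{k-1}$. So $1-\chi(g)$ divides $\chi(\un{Y})$, that is, $\un{Y}\in(e-g)\Z A+\un{P}\,\Z A$. Hence $p$ divides $|Y\cap Px|$ for all $x\in A$.
\end{proof}

\begin{lemm}\label{oddorder}
If $D$ is a nontrivial difference set in $A$, then every prime divisor $r$ of $N$ differs from $p$ and has odd order modulo $p$.
\end{lemm}

\begin{proof}
Put $\alpha=\chi(\un{D})$, so that $\alpha\ov{\alpha}=N$. Lemma~\ref{periodic} gives $r\neq p$. If $r$ has even order modulo $p$, then $-1$ is a power of $r$ modulo $n$. So every prime ideal over $r$ is fixed by complex conjugation and therefore divides $\alpha$. Since $r$ is unramified, it divides $\alpha$, contrary to Lemma~\ref{periodic}.
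\end{proof}

\begin{proof}[Proof of Theorem~\ref{main4}(1)]
Let $D$ be a nontrivial difference set in $A$ and $\alpha=\chi(\un{D})$. As $p-1$ is a power of $2$, Lemma~\ref{oddorder} gives $r\equiv 1\bmod p$ for every prime $r\mid N$. Let $p^j$ be the largest power of $p$ dividing one of these numbers $r-1$. Then $p^j<N$ and $1\leq j<k$.

For each such $r$, the number $1+p^j$ is a power of $r$ modulo $n$. So the automorphism $\sigma:\zeta\mapsto\zeta^{1+p^j}$ fixes all prime ideals dividing $\alpha$. Thus $\alpha^\sigma/\alpha$ is a unit whose conjugates have absolute value $1$, and so it equals $\pm\zeta^i$. Its norm to the fixed field of $\sigma$ is $1$, while the norms of $-1$ and $\zeta$ are $-1$ and $\zeta^{p^{k-j}}$. Hence the sign is positive, $p^j$ divides $i$, and $\zeta^{-i/p^j}\alpha$ is fixed by~$\sigma$.

After translating $D$, we therefore have $\alpha\in\chi(\Z V)$, where $V\leq A$ has order $p^j$. Then $D\setminus V$ is periodic, and Eq.~\eqref{order} gives $N\leq p^j$, a contradiction.
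\end{proof}

\begin{lemm}\label{lambda}
If $k\geq 2$ and $D$ is a classical difference set in $A$, then $p\nmid\lambda$.
\end{lemm}

\begin{proof}
Here $p^k=(q^{d+1}-1)/(q-1)$ with $d\geq 2$, and $|D|$ is $(q^d-1)/(q-1)$ or $q^d$. By Zsigmondy's theorem, $q$ has order $d+1$ modulo $p$; the exception $2^6-1=63$ is not a prime power. So $p$ does not divide $q(q^d-1)(q^{d-1}-1)$, and hence does not divide $|D|(|D|-1)=\lambda(n-1)$.
\end{proof}

Let $G=A\cup As$ be the dihedral group of order $2n$, and let $D$ be a nontrivial difference set in~$A$. The sets $\{e\}$, $A^\#$, $Ds$, $(A\setminus D)s$ define an $S$-ring $\cA(D)$ over $G$~\cite[Lemma~5.1]{PV}. The next lemma is essentially contained in~\cite[Section~5]{PV}.

\begin{lemm}\label{ad}
The $S$-ring $\cA(D)$ is schurian if and only if $D$ is classical.
\end{lemm}

\begin{proof}
Identify $y\in As$ with the block $Dsy$. Then the stabilizer $\Gamma$ of the set $A$ in $\aut(\cA(D))$ is the automorphism group of the design of $D$. If $\cA(D)$ is schurian, then $\Gamma$ is $2$-transitive on~$A$. Conversely, let $\Gamma$ be $2$-transitive on $A$. Its permutation characters on points and blocks coincide, so $\Gamma_e$ has two orbits on $A$ and two on $As$. Hence $\cA(D)$ is schurian.

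By Kantor's theorem~\cite{Ka}, the nontrivial $2$-transitive symmetric designs are, up to complements, the projective spaces, the $(11,5,2)$ design, and certain designs with $176$ or $4^m$ points. Since $n$ is odd, the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{main4}(2)}

In this section, $r$ denotes a prime, $\omega(m)$ is the number of distinct prime divisors of $m$, and all implied constants are absolute. Put
$$\Pi(\gamma)=(s+w)(t+u)+1\quad\text{for}\quad\gamma=\begin{pmatrix}s&w\\ t&u\end{pmatrix},\qquad\text{and}\qquad \tau=\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$

\begin{lemm}\label{matrix}
Suppose that $p\equiv 1\bmod 4$ and $C_p$ has a nontrivial difference set. Then $p=\Pi(\gamma)$ for some $\gamma\in\SL_2(\Z)$ with positive entries such that $t+u\leq s+w$ and $p$ is a nonzero square modulo every odd prime divisor of $su$.
\end{lemm}

\begin{proof}
Let $h$ be the size of the difference set. Since $h(h-1)=\lambda(p-1)$, there are positive integers $a,b,s,t$ with
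$$p-1=ab,\qquad h=as,\qquad h-1=bt,\qquad \lambda=st.$$
The numbers $u=a-t$ and $w=b-s$ are positive because $h\leq p-2$. Moreover, $su=N$ and $tw=N-1$. Replacing $(s,t,u,w)$ by $(u,w,s,t)$ if necessary, we get $t+u\leq s+w$. By Lemma~\ref{oddorder}, every prime divisor of $su$ is a nonzero square modulo $p$. It remains to apply quadratic reciprocity.
\end{proof}

We need three analytic tools. The first is a weighted form of Selberg's sieve.

\begin{lemm}\label{sieve}
Let $z>1$ and let $R$ be a finite set of primes greater than $3$. For $r\in R$, let $F_r$ be a random variable with values in $[0,1]$, and let $\mu_r\in[\frac13,1]$. Suppose that
$$\sum_{r\in R}(1-\mu_r)\log r\leq\tfrac12\log z\qquad\text{and}\qquad\Big|\mathbb{E}\prod_{r\mid d}F_r-\prod_{r\mid d}\mu_r\Big|\leq Cz^{-4}$$
for all products $d\leq z^2$ of distinct primes from $R$. Then $\mathbb{E}\prod_{r\in R}F_r\leq 2(1+C)\prod_{r\in R}\mu_r$.
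\end{lemm}

\begin{proof}
We may assume that $F_r\in\{0,1\}$, after passing to Bernoulli variables which are conditionally independent with means $F_r$. Put $\varphi_r=F_r/\mu_r-1$ and $h_r=1/\mu_r-1$, and extend both multiplicatively to products $d$ of distinct primes from $R$. Let $\Phi=\sum_{d\leq z}\varphi_d$ and $S=\sum_{d\leq z}h_d\geq 1$. Then $\prod F_r\leq(\Phi/S)^2$.

If the $F_r$ were independent with means $\mu_r$, we would have $\mathbb{E}\Phi^2=S$. Expand each of the at most $z^2$ terms $\varphi_d\varphi_{d'}$ of $\Phi^2$ into products of distinct $F_r$. The absolute values of its coefficients sum to at most $4^{\omega(d)+\omega(d')}\leq z^2$. Hence $\mathbb{E}\Phi^2\leq S+C$ and $\mathbb{E}\prod F_r\leq(1+C)/S$.

Finally, form a random $d$ by including each $r\in R$ independently with probability $1-\mu_r$. The probability that $d\leq z$ equals $S\prod\mu_r$. It is at least $1/2$ by Markov's inequality applied to $\log d$.
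\end{proof}

Let $B_T$ be the set of matrices in $\SL_2(\Z)$ of Euclidean norm at most $T$. The second tool is a special case of~\cite[Eq.~(1.2), Theorem~3.2]{NS}.

\begin{lemm}\label{count}
There is $\theta>0$ with the following property. For all $T\geq 2$ and $d\geq 1$, the proportion of matrices in $B_T$ with a given image in $\SL_2(\Z/d\Z)$ is $|\SL_2(\Z/d\Z)|^{-1}+O(T^{-\theta})$. Moreover, $|B_T|\ll T^2$.
\end{lemm}

The third is a standard one-sided bound. If $\psi$ is a real nonprincipal Dirichlet character modulo $q$ and $q\leq y\leq z$, then
\begin{equation}\label{charsum}
\sum_{y<r\leq z}\frac{\psi(r)}{r}\leq O(1).
\end{equation}
Indeed, the sum equals $\log L(1+1/\log z,\psi)-\log L(1+1/\log y,\psi)+O(1)$, and $-(L'/L)(\sigma,\psi)\leq O(\log q)$ for $1<\sigma\leq 2$ by~\cite[Chapter~14]{Da}.

\medskip

Put $\kappa=1/\log 2$ and $\eta=1-\kappa/2$, so that $0<\eta<1/2$. For $r\geq 7$, define $f_r$ on $\SL_2(\F_r)$ by
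$$f_r(\gamma)=\begin{cases}0&\text{if $\Pi(\gamma)=0$, or $su=0$ and $\Pi(\gamma)$ is a nonsquare},\\ 1-\eta&\text{if $\Pi(\gamma)=1$},\\ 1&\text{otherwise}.\end{cases}$$
Let $g_r(\gamma)$ be the mean of $f_r(\tau^j\gamma)$ over $j\in\F_r$. It depends only on the row $(t,u)$.

If $t+u=0$, then $g_r=1-\eta$. Otherwise, $\Pi(\tau^j\gamma)$ takes every value exactly once. So $g_r=1-(1+\eta)/r$ if $t=0$, and $g_r=(r-1-2\eta)/(2r)$ if $u=0$. In the remaining case, the upper left entry of $\tau^j\gamma$ vanishes for exactly one $j$, and for this $j$ we have $\Pi=-u/t$. Therefore
\begin{equation}\label{local}
g_r=1-\frac1r\left(\frac32+\eta-\frac12\Big(\frac{-tu}{r}\Big)\right)\qquad\text{if }tu(t+u)\neq 0.
\end{equation}
In all cases, $g_r\geq 1/3$. Averaging over the $r^2-1$ nonzero rows shows that $f_r$ and $g_r$ have mean $1-(2+2\eta)/r+O(r^{-2})$ on $\SL_2(\F_r)$.

Let $F_r:\SL_2(\F_r)\to[0,1]$ be any functions with the same means as the $f_r$. Apply Lemma~\ref{sieve} to a uniformly random element of $B_T$ with $z=T^{\theta/10}$. By Lemma~\ref{count} and the Chinese remainder theorem, the error for $d\leq z^2$ is $O(d^3T^{-\theta})=O(z^{-4})$. So, by Mertens' estimates, there is a small absolute constant $c>0$ such that
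\begin{equation}\label{ball}
\sum_{\gamma\in B_T}\ \prod_{7\leq r\leq T^c}F_r(\gamma)\ll T^2(\log T)^{-2-2\eta}.
\end{equation}

Let $x$ be large, and let $\mathcal{E}$ be the set of primes $p\equiv 1\bmod 4$ in $(\sqrt{x},x]$ for which $C_p$ has a nontrivial difference set.

\begin{lemm}\label{weighted}
We have $\sum_{p\in\mathcal{E}}(1-\eta)^{\omega(p-1)}\ll x(\log x)^{-1-2\eta}$.
\end{lemm}

\begin{proof}
Given $p\in\mathcal{E}$, write the matrix from Lemma~\ref{matrix} as $\tau^j\gamma$ with $j=\lfloor w/u\rfloor$. The entries of $\gamma$ lie in $[0,t+u]$. Let $T$ be the power of $2$ with $T/4<t+u\leq T/2$. Then $4\leq T\leq 4\sqrt{x}$, $\gamma\in B_T$, and $j\leq(s+w)/(t+u)\leq J:=16x/T^2$. By Lemma~\ref{matrix}, none of the numbers $f_r(\tau^j\gamma)$ with $7\leq r\leq\sqrt{x}$ vanishes. So our sum is at most the sum, over these powers $T$ of $2$, of
$$\Sigma_T=\sum_{\substack{\gamma\in B_T\\ t,u>0}}\ \sum_{0\leq j\leq J}\ \prod_{7\leq r\leq\sqrt{x}}f_r(\tau^j\gamma).$$
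Since $\eta<1/2$, it suffices to prove that
\begin{equation}\label{dyadic}
\Sigma_T\ll x(\log T)^{-1/2-\eta}(\log x)^{-3/2-\eta}.
\end{equation}
Let $\varepsilon>0$ be a small absolute constant. If $T>x^\varepsilon$, then Eq.~\eqref{dyadic} follows by applying Eq.~\eqref{ball} to $F_r(\gamma)=f_r(\tau^j\gamma)$ for each $j$.

Let $T\leq x^\varepsilon$. Fix $\gamma$ and apply Lemma~\ref{sieve} to a uniformly random integer $j\in[0,J]$. Take $z=x^{1/12}$, $\mu_r=g_r(\gamma)$, and let $R$ consist of the primes in $[7,x^{3\varepsilon}]$. The first hypothesis holds for small $\varepsilon$, because
$$\sum_{r\in R}(1-\mu_r)\log r\leq\log(u(t+u))+3\sum_{r\in R}\frac{\log r}{r}\ll\varepsilon\log x.$$
The second holds because the error for $d\leq z^2$ is $O(d/J)$ and $J\geq\sqrt{x}$. Hence the sum over $j$ is $O(J\prod_{r\in R}g_r(\gamma))$.

The character $(\frac{-4tu}{\cdot})$ is nonprincipal and has modulus $4tu\leq T^3$. By Eqs.~\eqref{charsum} and~\eqref{local},
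$$\prod_{T^3<r\leq x^{3\varepsilon}}g_r(\gamma)\ll\Big(\frac{\log T}{\log x}\Big)^{3/2+\eta}.$$
Discard the factors with $T^c<r\leq T^3$ and sum over $\gamma$, using Eq.~\eqref{ball} with $F_r=g_r$. This gives Eq.~\eqref{dyadic}.
\end{proof}

We also need the familiar estimate
\begin{equation}\label{moment}
\sum_{p\leq x}\kappa^{\omega(p-1)}\ll x(\log x)^{\kappa-2}.
\end{equation}
To see it, write $\kappa^{\omega(p-1)}$ as the sum of $(\kappa-1)^{\omega(d)}$ over the squarefree divisors $d$ of $p-1$. After normalization, these weights describe a random divisor containing each prime with probability $1-1/\kappa<1/3$. By Markov's inequality, the terms with $d\leq x^{2/3}$ give at least half of the sum. The Brun--Titchmarsh inequality now bounds the left-hand side of Eq.~\eqref{moment} by $O\big(\frac{x}{\log x}\prod_{r\leq x}(1+\frac{\kappa-1}{r-1})\big)$, as required.

Apply Lemma~\ref{weighted} to the primes with $\omega(p-1)\leq\kappa\log\log x$, and Eq.~\eqref{moment} to the others. Since $1-\eta=\kappa/2$, we obtain
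$$|\mathcal{E}|\ll x(\log x)^{\kappa-3-\kappa\log(\kappa/2)}+x(\log x)^{\kappa-2-\kappa\log\kappa}.$$
Both exponents equal $-1-\delta$. This proves Theorem~\ref{main4}(2).

\section{$S$-rings over $D_{2p}$}

From now on, $G$ is dihedral of order $2n=2p^k$, $A$ is its cyclic subgroup of order $n$, and $P$, $g$, $\chi$ are as in Section~3. Let $\cA$ be an $S$-ring over $G$, and let $H$ be the largest $\cA$-subgroup inside $A$. Every $\cA$-set inside $A$ lies in $H$.

As in~\cite{Ry}, a set is \emph{mixed} if it meets both $A$ and $G\setminus A$. A basic set which is not inside $A$ contains an involution and hence is symmetric.

\begin{lemm}[\cite{CLMS}]\label{valueset}
Let $p-1=md$ with $d\geq 2$. If a polynomial $f\in\F_p[x]$ of degree $m$ takes exactly $d+1$ values on $\F_p$, then $f=\alpha(x+\beta)^m+\gamma$ for some $\alpha,\beta,\gamma\in\F_p$.
\end{lemm}

\begin{prop}\label{key}
Suppose that $A$ is a minimal $\cA$-subgroup. Then $G\setminus A$ is a basic set, or it contains a one-element basic set, or $\cA=\cA(D)$ for a nontrivial difference set~$D$.
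\end{prop}

\begin{proof}
Fix $s\in G\setminus A$, and let $Y_1s,\ldots,Y_ls$ be the basic sets in $G\setminus A$. Assume that $l\geq 2$ and $|Y_i|\geq 2$ for all $i$. The products $\un{Y_is}\cdot\un{Y_1s}=\un{Y_i}\cdot\un{Y_1^{-1}}$ lie in $\cA_A$. If $\un{Y_1}$ is invertible in $\Q A$, then they are linearly independent, and so
\begin{equation}\label{rank}
l\leq\rk(\cA_A).
\end{equation}
If $\rk(\cA_A)=2$, then $Y_1$ is a nontrivial difference set. So $\un{Y_1}$ is invertible, $l=2$, and $\cA=\cA(Y_1)$.

Let $\rk(\cA_A)>2$. By Lemma~\ref{cyclic}, we may identify $A$ with the additive group of $\F_p$, and $\cA_A=\cyc(K,A)$ for a subgroup $K\leq\F_p^\times$ of order $m$ and index $d\geq 2$. No character vanishes on a nonempty proper subset of a group of prime order. So Eq.~\eqref{rank} gives $l\leq d+1$.

Let $M$ be the space of functions $\F_p\to\F_p$ which are constant on each $Y_i$. We view them as polynomials of degree less than $p$. Since $\un{K}\cdot\un{Y_is}\in\cA$, the space $M$ is invariant under the operator
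$$(\Delta f)(x)=\sum_{c\in K}\big(f(x-c)-f(x)\big).$$
The sum $\sum_{c\in K}c^j$ is $0$ for $0<j<m$ and is $m$ for $j=m$. Therefore $\Delta x^i=0$ for $i<m$, while for $m\leq i<p$ the leading term of $\Delta x^i$ is $(-1)^m m\binom{i}{m}x^{i-m}\neq 0$.

The indicator $\sum_{y\in Y_1}(1-(x-y)^{p-1})$ of $Y_1$ has degree exactly $p-1=md$. Applying $\Delta^{d-1}$ to it, we get a polynomial $f\in M$ of degree exactly $m$. It takes at most $l\leq d+1$ values. It also takes at least $p/m>d$ values. By Lemma~\ref{valueset}, $f$ takes some value exactly once. Hence some $Y_i$ has one element, a contradiction.
\end{proof}

\begin{lemm}\label{index2}
Let $Q\leq A$ be an $\cA$-subgroup and $s\in G\setminus A$. Suppose that $Qs$ is a basic set and $Q\leq\rad(X)$ for every basic set $X\not\subseteq A$. Then the basic sets of $\cA$ are the basic sets $Y$ of $\cA_H$, the sets $YQs$, and sets of the form $Z\cup Zs$ with $Z=Z^{-1}\subseteq A\setminus H$. The sets $Y$ and $Z$ are the basic sets of an $S$-ring over $A$.
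\end{lemm}

\begin{proof}
For the first statement, we may pass to $G/Q$ and assume that $Q$ is trivial. By (S2), the basic sets inside $As$ are exactly the sets $Ys$. Let $X=X_0\cup X_1s$ be a mixed basic set, where $X_0,X_1\subseteq A$. Since $H$ and $Hs$ are $\cA$-sets, $X_0$ and $X_1$ do not meet $H$. The basic sets $X$ and $Xs$ are symmetric, and hence so are $X_0$ and $X_1$. Therefore
$$\un{X}^2\equiv\sum_{x\in X_0}x^2+\sum_{x\in X_1}x^2\pmod 2.$$
By (S1), the squares of the elements of the symmetric difference of $X_0$ and $X_1$ form an $\cA$-set. It lies in $A\setminus H$, so it is empty. Thus $X_0=X_1$.

For the second statement, note that the $A$-part of any element of $\cA$ is a linear combination of the elements $\un{Y}$ and $\un{Z}$. The $A$-parts of $\un{Y}\cdot\un{Z\cup Zs}$ and $\un{Z\cup Zs}\cdot\un{Z'\cup Z's}$ are $\un{Y}\cdot\un{Z}$ and $2\un{Z}\cdot\un{Z'}$, respectively.
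\end{proof}

We will use Wielandt's theorem~\cite{Wi0} that a primitive $S$-ring over a dihedral group has rank~$2$.

\begin{theo}\label{class}
Let $p$ be any odd prime and $\cA$ an $S$-ring over $D_{2p}$. Then $\rk(\cA)=2$, or $\cA=\cA(D)$ for a nontrivial difference set $D$, or there are $K\leq\aut(A)$ and $s\in G\setminus A$ such that the basic sets other than $\{e\}$ are given by one of the following lists, where $Y$ runs over the $K$-orbits on $A^\#$:
\begin{enumerate}
\tm{1} the sets $Y$ and the set $As$;
\tm{2} $\{s\}$, the sets $Y$, and the sets $Ys$;
\tm{3} $\{s\}$ and the sets $Y\cup Ys$, with $|K|$ even.
\end{enumerate}
\end{theo}

\begin{proof}
We may assume that $\cA$ is not primitive. If $A$ is an $\cA$-subgroup, then Lemma~\ref{cyclic}, Proposition~\ref{key}, and (S2) give (1), (2), or $\cA=\cA(D)$. Otherwise, $H$ is trivial and there is an $\cA$-subgroup $\langle s\rangle$ of order $2$. Then Lemmas~\ref{index2} and~\ref{cyclic} give~(3).
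\end{proof}

\section{$S$-rings over $D_{2p^k}$}

For $W\leq G$, put $W_0=W\cap A$.

\begin{theo}\label{structure}
Suppose that $C_p$ has no nontrivial difference set, and that every nontrivial difference set in a subgroup of $A$ is classical. Then there are $\cA$-subgroups $Q<W$ with $Q\leq A$ and $W\not\leq A$ such that $Q\leq\rad(X)$ for every basic set $X\not\subseteq A$, and one of the following holds:
\begin{enumerate}
\tm{I} $|W:Q|=2$;
\tm{II} $|W:Q|>2$, the set $W\setminus Q$ is basic, and $W\leq\rad(X)$ for every basic set $X$ outside~$W$;
\tm{III} $\cA_{W/Q}=\cA(D)$ for a nontrivial difference set $D$, the set $W_0\setminus Q$ is basic, and $W_0\leq\rad(X)$ for every basic set $X$ outside $W$.
\end{enumerate}
\end{theo}

Case (I) is exactly the situation of Lemma~\ref{index2}. In Case (II), all basic sets outside $Q$ are mixed. We need two lemmas before the proof. The first is a dihedral version of Schur's multiplier theorem (cf.~\cite{Wi0}).

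\begin{lemm}\label{mult}
The group $\aut(A)$ permutes the nonempty sets $X\cap A$, where $X$ is a basic set.
\end{lemm}

\begin{proof}
Let $T=X\cap A$, and let $r\neq p$ be an odd prime. Either $X=T$, or $T$ is symmetric and $\un{T}$ is central in $\Z G$. Odd powers of $\un{X\setminus T}$ are supported outside $A$. So the $A$-part of $\un{X}^r$ is congruent to $\sum_{x\in T}x^r$ modulo $r$. By (S1), the automorphism $x\mapsto x^r$ maps each of our sets onto a union of such sets, and hence permutes them. These automorphisms generate $\aut(A)$.
\end{proof}

\begin{lemm}\label{rank2}
Let $W\not\leq A$ be an $\cA$-subgroup with $|W|>2$ and $\rk(\cA_W)=2$. Then $W\leq\rad(X)$ for every basic set $X$ outside $W$.
\end{lemm}

\begin{proof}
Since $H\cap W$ is trivial and $P\leq W$, the group $H$ is trivial. So all basic sets are symmetric, and the semisimple algebra $\Q\cA$ is a direct sum of fields. Let $E=\sum_x E(x)x$ be a primitive idempotent of $\Q\cA$ with $E\un{W}=0$.

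For a character $\psi$ of $A$, let $m_\psi\in\{0,1,2\}$ be the rank of $E$ in the representation of $G$ induced from $\psi$. It depends only on the order of $\psi$, since $E$ is rational. Let $m$ be its value for faithful $\psi$. Taking traces gives $m_\psi=2\sum_{x\in A}E(x)\psi(x)$, and so
$$E(x)=\frac{1}{2n}\sum_\psi m_\psi\ov{\psi(x)},\qquad x\in A.$$
In particular, $E(e)>0$. Put $\ell=|W_0|$. The coefficients of $E$ are constant on $W^\#$ and sum to zero on $W$. So for some $\beta>0$ they equal $-\beta$ on $W^\#$, and $E(e)=(2\ell-1)\beta$. Let $S$ be the sum of $m_\psi$ over the $n/\ell$ characters trivial on $W_0$. Then
$$2\ell\beta=E(e)-E(g)=\frac{m}{2},\qquad \ell\beta=\sum_{x\in W_0}E(x)=\frac{\ell S}{2n}.$$
Thus $m>0$ and $2S=mn/\ell$. As $n$ is odd, $m=2$ and $S=n/\ell$.

If $\psi$ is trivial on $W_0$, then $\un{W}$ is nonzero in the induced representation, so $m_\psi\leq 1$. Hence $m_\psi=1$ for all these $\psi$, including the trivial one. The trivial character of $G$ vanishes on $E$, so the sign character takes the value $1$ on $E$.

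The last property holds for only one primitive idempotent. So $E=e-\un{W}/|W|$. Moreover, the sign character embeds the field $E\Q\cA$ into $\Q$. Thus $\un{X}E$ is a scalar multiple of $E$. If $X$ lies outside $W$, then $\un{X}E$ is supported outside $W$ and must be zero. Hence $XW=WX=X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
We use induction on $k$, starting with the obvious case $|G|=2$. If some minimal $\cA$-subgroup $W$ is not inside $A$, then $\rk(\cA_W)=2$ by Wielandt's theorem. By Lemma~\ref{rank2}, (I) or (II) holds with trivial $Q$.

So we may assume that there is a unique minimal $\cA$-subgroup $L$ and that $L\leq A$. Then $G\setminus A$ contains no one-element basic set, and every periodic basic set is a union of $L$-cosets. A bar will denote images in $G/L$. Put $U=U(\cA_H)$. By induction, the theorem holds for $\cA_{G/L}$ with some subgroups $\ov{Q}$ and $\ov{W}$; let $Q$ and $W$ be their preimages. In Steps~1 and~3, the cases (I)--(III) refer to this quotient. Fix $s\in W\setminus A$. Note that
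\begin{equation}\label{uq}
U\leq Q\quad\text{in Case (III)}.
\end{equation}
Indeed, otherwise $U>Q\geq L$, and so the subgroup of order $p|Q|$ is an $\cA$-subgroup. This is impossible, because $\cA_{W_0/Q}$ has rank $2$ and $|W_0:Q|>p$ by our hypothesis on $C_p$.

\medskip
\noindent\textbf{Step 1: every mixed basic set is periodic.} Let $X$ be a counterexample. Put $T=X\cap A$ and $c=|X\cap Lx|$, where $x\in T$. Then $c<|L|$ and $L\leq\langle x^p\rangle$.

Let $K$ be the stabilizer of $T$ in $\aut(A)$. By Lemma~\ref{mult}, the elements of $T$ of the same order as $x$ form a $K$-orbit. So $T\cap x\langle x^p\rangle$ is the orbit of $x$ under the Sylow $p$-subgroup of $K$. This orbit is a coset $xR$ of some $R\leq\langle x^p\rangle$. Since $|L\cap R|=c<|L|$, we have $|R|=c$. Thus $T$ is a union of cosets of the subgroup of order $c$, and it has at most $(p-1)c$ elements of each order. Therefore
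\begin{equation}\label{few}
\ov{T}\text{ has at most $p-1$ elements of each order.}
\end{equation}
In particular, $\ov{T}$ is not periodic. This leaves two possibilities.
\begin{enumerate}
\tm{a} $X$ lies outside $W$. Then $\ov{T}$ is a union of $\ov{W_0}$-cosets, so we are in Case (I) and $Q=L$. By Lemma~\ref{index2}, $\ov{X}=\ov{T}\cup\ov{T}\ov{s}$ and $\ov{T}$ is a symmetric basic set of an $S$-ring over $\ov{A}$. Lemma~\ref{cyclic} and Eq.~\eqref{few} give $|\ov{T}|\leq p-1$.
\tm{b} $X\subseteq W$. Since $X$ is mixed, we are in Case (II) and $\ov{X}=\ov{W}\setminus\ov{Q}$. By Eq.~\eqref{few}, $|\ov{W_0}|=p$ and $Q=L$.
\end{enumerate}

In both cases, $|T|\geq|X|/3$. Suppose that $c>1$. Then $T$ is periodic, $c\leq|L|/3$, and $\rk(\cA_L)=2$. The coefficient of $g$ in $\un{X}\cdot\un{X^{-1}}$ is $|X|(c-1)/(|L|-1)<|X|/3$. But it also equals $|X\cap gX|\geq|T|$, a contradiction. Hence $c=1$.

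Consider (a), where now $|X|=2|\ov{T}|\leq 2(p-1)$. If $|L|=p$, then $Ls$ is a basic set by Proposition~\ref{key} applied to $\cA_W$. The coefficients of $\un{X}^2$ on $Ls$ sum to $|X|$. So $p$ divides $2|\ov{T}|$, which is impossible.

If $|L|>p$, then $L^\#$ is a basic set. Take a basic set $X'\neq X$ with $\ov{X'}=\ov{X}$. It is mixed and not periodic, so by the above it also meets each $L$-coset at most once. The coefficients of $\un{X'}\cdot\un{X^{-1}}$ on $L^\#$ therefore sum to $|X|$. So $|L|-1\geq p^2-1$ divides $|X|$, which is again impossible.

Consider (b). Write $X=T\cup X_1s$. The ideals of $\F_pA$ form a chain, so each is invariant under inversion. Hence $\un{X_1^{-1}}$ is a unit multiple of $\un{X_1}$ in $\F_pA$. Since $\un{T}$ is central, in $\F_pG$ we have
$$\un{X}^p=\un{T}^p+\big(\un{X_1}\cdot\un{X_1^{-1}}\big)^{(p-1)/2}\un{X_1}s=\sum_{x\in T}x^p+\xi\sum_{x\in X_1}x^ps$$
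for a unit $\xi\in\F_pA$. The first sum is supported in $L$. The second is nonzero, because $c=1$ makes $x\mapsto x^p$ injective on $X_1$. So modulo $p$, the element $\un{X}^p$ vanishes on $W_0\setminus L$ but not on $W\setminus W_0$. This is impossible, since every basic set in $W\setminus L$ is mixed.

\medskip
\noindent\textbf{Step 2: a coset that splits.} Suppose that some coset $Ls'\subseteq G\setminus A$ is an $\cA$-set but not a basic set. By Proposition~\ref{key}, the restriction of $\cA$ to $L\cup Ls'$ is $\cA(D)$, with $Ds'$ a basic set. Hence $|L|>p$ and $U=L$.

Let $Ys'$ be a basic set with $Y\subseteq A\setminus L$. The element $\un{Y}\cdot\un{D^{-1}}$ of $\cA_H$ is supported outside $U$, so $\chi$ vanishes on it. As $\chi(\un{D^{-1}})\neq 0$, the set $Y$ is periodic. Together with Step~1 and $U=L$, this shows that all basic sets outside $L\cup Ls'$ are periodic. Thus $\cA$ satisfies (III) with the subgroups $\{e\}$ and $L\cup Ls'$. From now on, we may assume that
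\begin{equation}\label{nosplit}
\text{every $L$-coset in $G\setminus A$ which is an $\cA$-set is a basic set.}
\end{equation}

\medskip
\noindent\textbf{Step 3: every basic set inside $G\setminus A$ is periodic.} Let $Ys$ be a counterexample. The basic sets inside $U$ have sizes coprime to $p$. So, by (S4), for every basic set $Y's\subseteq G\setminus A$,
\begin{equation}\label{inside}
\text{if $p$ divides $|Y'|$, then $p$ divides the coefficients of $\un{Y'}\cdot\un{Y^{-1}}$ on $U$.}
\end{equation}
Outside $U$, the coefficients of $\un{Y}\cdot\un{Y^{-1}}\in\cA_H$ are constant on $P$-cosets. If $p$ divided $|Y|$, then it would divide $\chi(\un{Y}\cdot\un{Y^{-1}})$ by Eq.~\eqref{inside}, contrary to Lemma~\ref{periodic}.

So $|Y|=c|\ov{Y}|$ is coprime to $p$, where $c=|Y\cap Ly|$ for $y\in Y$. In particular, $Q=L$. Put $Z=\ov{Y}$. The image of $\un{Y}\cdot\un{Y^{-1}}$ is $c^2\un{Z}\cdot\un{Z^{-1}}$, and hence
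\begin{equation}\label{outside}
\text{$p$ divides the coefficients of $\un{Z}\cdot\un{Z^{-1}}$ outside $\ov{U}$.}
\end{equation}

Case (II) cannot occur, since $Ys$ is not mixed. In Case (III), $Z$ is not periodic, so it is a nontrivial difference set in $\ov{W_0}$. The group $\ov{U}$ is trivial by Eq.~\eqref{uq}, so Eq.~\eqref{outside} contradicts Lemma~\ref{lambda}.

In Case (I), the coset $Ls$ is a basic set by Eq.~\eqref{nosplit}. Taking $Y'=L$ in Eq.~\eqref{inside} and using $p\nmid c$, we get $Y\cap U=\varnothing$. By Lemma~\ref{index2}, $Z$ is a basic set of $\cA_{H/L}$. It lies outside $\ov{U}$ and is not periodic. By Lemma~\ref{cyclic}, either $Z=V^\#$ for a subgroup $V$, or $Z$ is an orbit of a group of automorphisms of order dividing $p-1$.

In the first case, the elements of $Z$ have coefficient $|V|-2$ in $\un{Z}\cdot\un{Z^{-1}}$, contrary to Eq.~\eqref{outside}. In the second, the quotient of two distinct elements of $Z$ would have the same order as they do. It would therefore lie outside $\ov{U}$ and have a coefficient between $1$ and $p-1$. Hence $|Z|=1$. But then $YLs$ is a single $L$-coset, it is an $\cA$-set, and it properly contains $Ys$. This contradicts Eq.~\eqref{nosplit}.

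\medskip
By Steps~1 and~3, every basic set which is not inside $A$ is the full preimage of its image. In Cases (II) and (III), the same is true of every basic set outside $Q$: in (II) these sets are mixed, and in (III) we use Eq.~\eqref{uq}. So the conclusion for $\cA_{G/L}$ carries over to $\cA$, with the subgroups $Q$ and $W$.
\end{proof}

\section{Schurity of $D_{2p^k}$}

\begin{lemm}\label{schur1}
Under the assumptions of Lemma~\ref{index2}, the $S$-ring $\cA$ is schurian.
\end{lemm}

\begin{proof}
Let $\cB$ be the $S$-ring over $A$ from that lemma, and let $[d]$ be its basic set containing $d$. For $x,y\in A$, $i,j\in\{0,1\}$, and $d=yx^{-1}$, the color of $(s^ix,s^jy)$ is
$$\begin{cases}[d]^{(-1)^j}&\text{if $d\in H$ and $i=j$},\\ [d]^{(-1)^j}Qs&\text{if $d\in H$ and $i\neq j$},\\ [d]\cup[d]s&\text{if $d\notin H$}.\end{cases}$$
So $\aut(\cA)_e$ contains the map $s^ix\mapsto s^ix^f$ for each $f\in\aut(\cB)_e$, and the map $s^ix\mapsto s^ixq^i$ for each $q\in Q$. Since $\cB$ is schurian, the group generated by these maps is transitive on each of the sets $Y$, $YQs$, $Z$, and $Zs$ from Lemma~\ref{index2}. It remains to move a given $z\in A\setminus H$ out of~$A$.

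Let $V$ be the group from Lemma~\ref{nonsym} for $\cB$. The sets $Z$ are symmetric, so $V\leq H$. Choose a representative $x_0$ in each $V$-coset inside $Hz$. Define a permutation of $G$ by
$$s^ivx_0\mapsto s^{1-i}v^{-1}x_0\qquad(v\in V),$$
leaving $s^ix$ fixed if $x\notin Hz$. It fixes $e$ and moves $z$ out of $A$. We check that it preserves the color of $(s^ix,s^jy)$.

If exactly one of $x,y$ lies in $Hz$, then $d\notin H$ and $d$ is multiplied by an element of $V$. This does not change $[d]$, by Lemma~\ref{nonsym}. If both lie in $Hz$, then both $i$ and $j$ change, and we need $[d]$ to be replaced by $[d]^{-1}$. If $d\in V$, then $d$ is indeed inverted. If $d\notin V$, then $d$ is multiplied by an element of $V$, and $[d]$ is a symmetric union of $V$-cosets.
\end{proof}

\begin{lemm}\label{schur2}
Under the assumptions of Theorem~\ref{structure}, the $S$-ring $\cA$ is schurian.
\end{lemm}

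\begin{proof}
Case (I) is Lemma~\ref{schur1}. In Cases (II) and (III), $\cA_W$ is the wreath product of $\cA_Q$ and $\cA_{W/Q}$. It is schurian by Lemmas~\ref{cyclic} and~\ref{ad}.

In Case (II), the Cayley scheme of $\cA$ is the wreath product of that of $\cA_W$ and the quotient scheme on the right $W$-cosets. The latter admits the regular cyclic $p$-group $A/W_0$, so it is schurian by Lemma~\ref{cyclic}. Hence $\cA$ is schurian.

In Case (III), $\cA_{G/W_0}$ has a one-element basic set outside $A/W_0$, so it is schurian by Lemma~\ref{schur1}. The color of a pair of points in different right $W$-cosets is determined by the color of its image in $G/W_0$. So a permutation of $G$ lies in $\aut(\cA)$ if it induces an automorphism of $\cA_{G/W_0}$ and preserves the colors of pairs inside right $W$-cosets.

This applies to the elements of $\aut(\cA_W)_e$, extended by the identity. It applies to right multiplication by an element of $W_0$ on one coset $Wx\neq W$, extended by the identity. Finally, every $f\in\aut(\cA_{G/W_0})_e$ has a lift of this kind which fixes $e$. Indeed, a right $W$-coset consists of two $W_0$-cosets, so on it $f$ is induced by a right translation. The group generated by these three kinds of permutations fixes $e$ and is transitive on every basic set.
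\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $D_{2p^k}$ be Schur. Subgroups of Schur groups are Schur~\cite[Lemma~2.2]{Ry}, so Condition~(1) follows from Lemma~\ref{ad}. By~\cite[Proposition~6.5]{Ry}, a group $D_{2n}$ is not Schur if $p$ divides $n$, $n/p\geq 3$, and $C_p$ has a nontrivial difference set. This gives Condition~(2).

Conversely, let both conditions hold. If $k\geq 2$, apply Lemma~\ref{schur2}. If $k=1$, apply Theorem~\ref{class}. An $S$-ring of rank $2$ is schurian, and so is $\cA(D)$ by Lemma~\ref{ad}. The $S$-rings in the three lists are schurian by Lemma~\ref{schur1}, with $Q=A$ for the first list and trivial $Q$ for the others.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main2} and~\ref{main3}]
Theorem~\ref{main2} and the first statement of Theorem~\ref{main3} follow from Theorems~\ref{main1} and~\ref{main4}. If $p\equiv 3\bmod 4$ and $p>11$, then $D_{2p}$ is not Schur~\cite[Corollary~5.3]{PV}. So the density statement follows from the prime number theorem for arithmetic progressions.
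\end{proof}

\section{Further discussion}

\subsection{Individual primes}
Theorem~\ref{main1} and Lemma~\ref{oddorder} give an arithmetic test. The group $D_{2p}$ is Schur provided that, for every $h$ with $2\leq h<p/2$ and $(p-1)\mid h(h-1)$, the integer $h(p-h)/(p-1)$ has a prime divisor of even order modulo $p$. For $p=41$, the only such integer is $10$, and $2$ has order $20$. For $p=61$, they are $12$, $14$, $15$, and the primes $2$ and $3$ have orders $60$ and $10$. So $D_{82}$ and $D_{122}$ are Schur; neither is covered by~\cite[Theorem~1.3]{Ry}.

Projective spaces of all dimensions are allowed in Theorem~\ref{main1}. We have not used the restriction to planes stated in~\cite[Corollary~6.6]{Ry}. Its proof asserts that the designs of $\mathrm{PG}(d,q)$ with $d\geq 4$ are not $2$-transitive, whereas $\mathrm{PGL}_{d+1}(q)$ acts $2$-transitively on their points.

\subsection{What remains open}
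We do not obtain an explicit list of the exceptional primes in Theorem~\ref{main3}. They include the primes $4t^2+1$ and $4t^2+9$ with $t\geq 3$ odd~\cite[Section~8.2]{Ry}. By Theorem~\ref{main1}, finding all of them is the same as deciding which groups of prime order have a nontrivial difference set that is not classical. We also do not treat the groups $D_{2n}$ for which $n$ is not an odd prime power, in particular the dihedral $2$-groups studied in~\cite{MP}.

\end{document}
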